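# Aggregation of controllers for linear stochastic systems and efficient self-tuning control of ARMAX processes without positive realness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the adaptive tracking of a bounded reference by an unknown, possibly unstable ARMAX$(p,q,r)$ system. The classical guarantees for self-tuning regulators rest on a strict positive real condition on the noise polynomial. We remove this condition by aggregating controllers with exponential weights. An oracle inequality is proved in closed loop under three assumptions: (1) the system is minimum phase, (2) its noise polynomial is invertible and (3) the noise is a martingale difference sequence with conditional variance $\sigma^2$ and a bounded conditional moment of order larger than two. It is then applied to a slowly growing bank of prefiltered least squares regulators, each of which is nearly efficient for a small set of systems. The resulting controller has no tuning parameter and is given neither the orders nor the sign of the gain. Its regret after $n$ steps is almost surely at most $(1+o(1))\sigma^2\Lambda_n$, where $\Lambda_n\le(p+q+r)\log n+O(1)$ measures the information in the ideal closed loop. A lower bound shows that, for Gaussian noise, every bounded reference and almost every system, no controller does better. Step $n$ requires $O(\log^4n)$ operations.

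## 1. Introduction

In many applications the output of a noisy linear system has to follow a reference while the coefficients of the system are being learned. The self-tuning regulator of Åström and Wittenmark (1973) updates an estimate recursively and applies the minimum variance control of the estimated model. When the noise is a moving average with polynomial $C$, the optimal predictor is not linear in the parameters. The usual recursions, stochastic gradient and extended least squares (ELS), are then analyzed under a *strict positive real* (SPR) condition, such as $\operatorname{Re}C>0$ or $\operatorname{Re}(1/C)>1/2$ on the unit circle [Ljung (1977), Goodwin, Ramadge and Caines (1981), Guo and Chen (1991)].

This condition bears on an unknown polynomial and plays no role when the system is known. Yet ELS can fail to converge without it [Ljung, Söderström and Gustavsson (1975)]. To our knowledge, it has remained open whether one controller can have logarithmic regret, let alone the best constant, for all minimum phase systems with invertible noise and all bounded references.

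Exponential weighting, which goes back to Vovk (1990), suggests a way around such local conditions. Giraud, Roueff and Sanchez-Perez (2015) use it to forecast time varying autoregressions of unknown smoothness. They run a small bank of recursive predictors, each tuned to one value of the unknown quantity, and combine them with weights built from the quadratic loss or its gradient. A sub-linear bound on the observations in terms of the noise replaces boundedness. The price of aggregation is then negligible compared with the risk of the best predictor.

We carry this idea over to control, with the noise polynomial, the gain and the orders in the place of the smoothness. Two difficulties appear. First, only one input can be applied, so the losses of the other controllers are not observed. However, the tracking error is a noisy gradient of the quadratic loss with respect to the input, and a gradient is all that the weights need. Second, the signals of an unstable system obey no a priori bound. We therefore confine the candidates to a slowly widening interval around a crude pilot controller. This answers the question above positively, with the optimal constant.

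Section 2 describes the aggregation scheme and its oracle inequality. Section 3 states the lower bound, constructs the bank and shows that the aggregated controller attains the bound. The upper bounds are proved in Section 4 and the lower bound in Section 5. Three auxiliary proofs are collected in the Appendix.

## 2. Online aggregation of controllers for linear stochastic systems

### 2.1. General model

All sequences vanish for $t\le0$, and $L$ is the backward shift. The real output $y_t$, input $u_t$ and noise $w_t$ satisfy
$$A(L)y_t=B(L)u_t+C(L)w_t+\iota_t,\qquad t\ge1,\tag{2.1}$$
where $q\ge1$, $p+r\ge1$ and
$$A(L)=1+\sum_{l=1}^pa_lL^l,\qquad B(L)=\sum_{l=0}^{q-1}b_lL^l,\qquad C(L)=1+\sum_{l=1}^rc_lL^l .$$
A filtration $(\mathcal F_t)$ is given. The sequence $\iota$ is $\mathcal F_0$-measurable and finitely supported; it accounts for arbitrary initial conditions. The input $u_t$ is chosen before $y_t$ is observed, so (2.1) is the usual model with unit delay. We make the following assumptions.

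**(M-1)** The polynomials $B$ and $C$ have no zero in the closed unit disk.

**(M-2)** The reference $(y_t^*)$ is deterministic and bounded, and $y_t^*$ is known when $u_t$ is chosen.

**(N-1)** The noise is adapted, $\mathbb E[w_t|\mathcal F_{t-1}]=0$, $\mathbb E[w_t^2|\mathcal F_{t-1}]=\sigma^2>0$, and $\sup_t\mathbb E[|w_t|^\gamma|\mathcal F_{t-1}]<\infty$ a.s. for some $\gamma>2$.

Nothing is assumed about $A$, and the polynomials may have common factors.

**Example 1.** The polynomial $C=1+1.5L+0.75L^2$ satisfies (M-1). Its real part at $\mathrm e^{2\pi\mathrm i/3}$ is $-1/8$, so both SPR conditions fail.

**Definition 1** (Regret). A *controller* chooses $u_t$ as a measurable function of $y_1,\dots,y_{t-1}$. Its tracking error, excess error and regret are
$$e_t=y_t-y_t^*,\qquad z_t=e_t-w_t,\qquad R_n=\sum_{t=1}^nz_t^2 .$$

By (2.1), $z_t$ is predictable, that is, $\mathcal F_{t-1}$-measurable, and
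$$z_t=b_0(u_t-u_t^*),\tag{2.2}$$
where the *ideal input* $u_t^*$ depends on the past and on the unknown system, but not on $u_t$. Thus $R_n$ is the cumulated excess of $\mathbb E[e_t^2|\mathcal F_{t-1}]$ over its minimum $\sigma^2$.

### 2.2. Aggregation of controllers

Let $(\widehat u_t^{(j)})_{t\ge1}$, $j\ge1$, be predictable sequences, called *candidates*. By (2.2), applying candidate $j$ at time $t$, after the actual past, would produce the excess error
$$d_t^{(j)}=b_0\big(\widehat u_t^{(j)}-u_t^*\big).$$
We want $R_n$ to be nearly as small as $\sum_{t\le n}(d_t^{(j)})^2$ for the best $j$.

We use the standard weighted recursive least squares (RLS) step. Given a regressor $x_t$, a target $\zeta_t$ and a weight $\omega_t\in(0,1]$, it sets $v_t=x_t'P_tx_t$ and
$$\widehat\vartheta_{t+1}=\widehat\vartheta_t+\frac{\omega_tP_tx_t}{1+\omega_tv_t}\big(\zeta_t-\widehat\vartheta_t'x_t\big),\qquad P_{t+1}=P_t-\frac{\omega_tP_tx_tx_t'P_t}{1+\omega_tv_t}.\tag{2.3}$$
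The *leverage* of the step is $h_t=\omega_tv_t/(1+\omega_tv_t)$.

**The pilot.** Let $E_t=1+t+\sum_{s<t}(y_s^2+u_s^2)$ and $\ell_t=\lceil4\log^2E_t\rceil$. For $u\in\mathbb R$, define the finitely supported vector of $\ell^2$
$$X_t(u)=\Big(u,\ \big(\mathrm e^{-\sqrt l}y_{t-l},\ \mathrm e^{-\sqrt l}u_{t-l}\big)_{1\le l\le\ell_t},\ 0,0,\dots\Big).$$
The pilot runs (2.3) with regressor $X_t(u_t)$ and target $y_t$, starting from the estimate $\widehat\Theta_1=0$ and $P_1=\operatorname{diag}(1,2^{-2},3^{-2},\dots)$. At any time only a finite block of $P_t$ differs from $P_1$. We write $H_t$ for the sum of its leverages up to time $t$.

Set $\bar\Theta_t=\widehat\Theta_t$ if the first coordinate of $\widehat\Theta_t$ is nonzero. Otherwise, let $\bar\Theta_t$ be $\widehat\Theta_t$ plus the first column of $P_t$. The pilot input $\bar u_t$ and its uncertainty $\bar v_t$ are defined by
$$\bar\Theta_t'X_t(\bar u_t)=y_t^*,\qquad\bar v_t=X_t(\bar u_t)'P_tX_t(\bar u_t).$$

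**The weights.** Each step is a fallback, a test or an aggregation step, as specified below. Let
$$k_t=\lceil\log\log(t+15)\rceil+\#\{\text{fallback steps before }t\}.$$
The interval $\{t:k_t=k\}$ is called *epoch* $k$. Every epoch is finite, $k_t\ge2$, and a fallback step ends its epoch. Put $\chi(x)=\max(-1,\min(x,1))$.

> **Algorithm 1** (Online computation of the aggregated controller). At time $t$, let $k=k_t$ and compute $\bar u_t$ and $\bar v_t$.
>
> - *Fallback step*, if $\bar v_t>k^2$. Apply $u_t=\bar u_t$.
> - *Test step*, if $\bar v_t\le k^2$ and $t$ is the first time of its epoch. Apply $u_t=\bar u_t+k^{4/3}$. After observing $y_t$, set $s_k=\operatorname{sign}(e_t)$ and $\alpha_j=1/k$ for $j\le k$.
> - *Aggregation step*, otherwise. For $j\le k$, let $\check u_t^{(j)}$ be the projection of $\widehat u_t^{(j)}$ on $[\bar u_t-k\log k,\ \bar u_t+k\log k]$. Apply $u_t=\sum_{j\le k}\alpha_j\check u_t^{(j)}$. After observing $y_t$, put $\Delta_{j,t}=\check u_t^{(j)}-u_t$, multiply $\alpha_j$ by
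> $$\exp\big\{-\chi\big(k^{-4}s_ke_t\Delta_{j,t}\big)-k^{-5}\Delta_{j,t}^2\big\}\tag{2.4}$$
> and normalize the weights.
>
> Then update the pilot, with weight $\omega_t=k^{-2}$ after a fallback step and $\omega_t=(1+H_{t-1})^{-2}$ otherwise.

The weights (2.4) are the gradient weights of Giraud, Roueff and Sanchez-Perez (2015, Strategy 1), with a second order term as in Wintenberger (2017) and a truncation in the spirit of Catoni (2012). The test steps serve only to find the sign of $b_0$.

### 2.3. Oracle bounds

The next result allows the candidate to be arbitrarily bad on a sparse set of times.

**Theorem 2.1.** *Assume (M-1), (M-2) and (N-1), and apply Algorithm 1 to any family of candidates. Almost surely, the following assertions hold.*

(i) *We have $z_n^2=O(n)$.*

(ii) *For any $i\ge1$ and any set of times $J$, put*
$$D_n=\sum_{t\le n,\ t\notin J}\big(d_t^{(i)}\big)^2,\qquad J_n=\#\{t\le n:t\in J\}.$$
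*If $D_n\le R_n/2+O(\log n)$ and $J_n=O(\log n)$, then $k_n=O(\log\log n)$, $z_n^2=O((\log\log n)^{8/3})$ and*
$$R_n\le D_n+O\big((1+J_n)(\log\log n)^6\big).\tag{2.5}$$

Section 4.2 contains the proof.

**Remark 1.** Under (N-1), the largest value of $w_t^2$ up to time $n$ may grow like a power of $n$, yet it does not enter (2.5). A large noise value moves the regressors only in directions which the earlier noise has already excited, and the pilot is very accurate in those directions.

## 3. Self-tuning control of the ARMAX model

### 3.1. Information in the ideal closed loop

Let $m=p+q+r$, $\theta=(a_1,\dots,a_p,b_0,\dots,b_{q-1},c_1,\dots,c_r)'$ and
$$\varphi_t=(-y_{t-1},\dots,-y_{t-p},\ u_t,\dots,u_{t-q+1},\ e_{t-1},\dots,e_{t-r})'.$$
Substituting $w=e-z$ in (2.1) gives
$$C(L)z_t=\theta'\varphi_t-y_t^*+\iota_t.\tag{3.1}$$
In the ideal closed loop, where $z=0$ and $\iota=0$, the signals are
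$$y^\circ=y^*+w,\qquad e^\circ=w,\qquad u^\circ=B(L)^{-1}\big(A(L)y^\circ-C(L)w\big).$$
Let $\varphi_t^\circ$ be the corresponding regressor, so that $\theta'\varphi_t^\circ=y_t^*$, and define
$$\Lambda_n=\log\det\Big(I+\sum_{t=1}^n\varphi_t^\circ\varphi_t^{\circ\prime}\Big).$$
This quantity does not depend on the controller.

**Proposition 1.** *Under (M-1), (M-2) and (N-1), almost surely,*
$$\log n-O(1)\le\Lambda_n\le(p+q+r)\log n+O(1).$$
*If $y^*=0$, then $\Lambda_n=m_0\log n+O(1)$ for an integer $m_0\le\max(p,r)+q-1$. Equality holds when $b_{q-1}\ne0$ and $B$ is coprime with $A-C$.*

The proof is given in the Appendix.

### 3.2. Lower bound

**Theorem 3.1.** *Fix the orders, a reference satisfying (M-2) and any controller. Suppose that $\iota=0$ and that the $w_t$ are i.i.d. $\mathcal N(0,\sigma^2)$. Then, for Lebesgue almost every $\theta\in\mathbb R^m$ satisfying (M-1),*
$$\liminf_{n\to\infty}R_n/\Lambda_n\ge\sigma^2\qquad\text{a.s.}$$

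The controller may use the orders, $\sigma^2$ and the whole reference. Some exceptional parameters must be allowed, since a controller designed for one system has no regret on it. The proof, in Section 5, adapts the volume argument of Rissanen (1986) to a closed loop; see also Ploberger and Phillips (2003).

### 3.3. Efficient adaptive tracking

Each candidate is a least squares regulator which works with a guess $\beta$ of $b_0$ and a guess $F$ of $C$.

**Definition 2** (Bank of prefiltered regulators). Enumerate all tuples $(p,q,r,\beta,F)$, where $\beta\neq0$ is rational and $F$ is a polynomial with rational coefficients, $F(0)=1$ and no zero in the closed unit disk. For the $j$th tuple, let $t_j=\min\{t:k_t\ge j\}$ and
$$\psi_t=(y_t^*,\ y_{t-1},\dots,y_{t-p},\ u_{t-1},\dots,u_{t-q+1},\ e_{t-1},\dots,e_{t-r})'.$$
Define filtered signals by $F(L)x_t=\psi_t\mathbf 1_{t\ge t_j}$ and $F(L)\widetilde u_t=u_t\mathbf 1_{t\ge t_j}$. At every step, run (2.3) from $\widehat\vartheta_1=0$ and $P_1=I$, with weight $1$, regressor $x_t$ and target $\widetilde u_t-e_t/\beta$. The $j$th candidate is
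$$\widehat u_t^{(j)}=\widehat\vartheta_t'x_t+(F(L)-1)\widetilde u_t .$$

The last term involves only past inputs, and nothing has to be computed before time $t_j$. Algorithm 1 applied to this bank is one fixed controller, which uses no information about the system or the noise.

**Theorem 3.2.** *For every system, reference and noise satisfying (M-1), (M-2) and (N-1), this controller satisfies*
$$\limsup_{n\to\infty}R_n/\Lambda_n\le\sigma^2\qquad\text{a.s.}$$
*Moreover $\sum_{t\le n}(y_t^2+u_t^2)=O(n)$ and $k_n=O(\log\log n)$ a.s.*

Section 4.3 contains the proof. Combining it with Proposition 1 and Theorem 3.1 gives the logarithm law.

**Corollary 1.** *Under the same assumptions, almost surely:*

(i) *for every bounded reference, $\limsup R_n/\log n\le(p+q+r)\sigma^2$;*

(ii) *for $y^*=0$, $\limsup R_n/\log n\le(\max(p,r)+q-1)\sigma^2$;*

(iii) *for i.i.d. Gaussian noise, $\iota=0$ and almost every $\theta$, $R_n\sim\sigma^2\Lambda_n$.*

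**Remark 2.** The pilot has dimension $O(\log^2n)$ at time $n$. Choose the enumeration so that the orders and the degree in the $j$th tuple are $O(j)$. Then the bank costs $O((\log\log n)^3)$ operations at step $n$, and the whole step costs $O(\log^4n)$.

**Remark 3.** The results concern one input, one output and unit delay. They are asymptotic, the constants in the remainders are not uniform in the system, and the exponents in Algorithm 1 were chosen to keep the proof short. Optimality of the constant is claimed only for Gaussian noise.

#### Comparison with previous works

For white noise ($C=1$) and $y^*=0$, the constant $(p+q-1)\sigma^2$ was obtained by Lai and Wei (1987) with occasional probing. Guo (1995) proved it for the least squares regulator under a coprimeness condition. Singh, Mete, Kar and Kumar (2024) give finite time logarithmic bounds, also for white noise.

For colored noise and under SPR conditions, Goodwin, Ramadge and Caines (1981) prove $R_n=o(n)$, and Lai and Wei (1986) obtain $O(\log n)$ for bounded noise with probing. Guo and Chen (1991) prove the stability and optimality of ELS trackers. For known $b_0$, their rate is $O(n^\varepsilon\bar d_n)$, where $\bar d_n$ is a regular envelope of $w_n^2$. Corollary 1(i) improves on this rate even when SPR holds.

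The closest work is Lai and Ying (1991). They obtain efficient regulators for colored noise by monitoring a recursive likelihood algorithm with auxiliary recursions run in parallel. Their scheme uses the orders, and blocks of white noise probing provide consistent parameter estimates. Theorem 3.2 needs no consistent estimate and no identifiability condition. It also adapts to the orders and identifies the optimal regret for each bounded reference.

Polylogarithmic regret without SPR is known for the passive *prediction* of nonexplosive systems [Tsiamis and Pappas (2020), Rashidinejad, Jiao and Russell (2020), Pai and Zheng (2026)]. In that problem no system has to be stabilized.

Several of our tools are borrowed. Long autoregressions were used to avoid SPR in identification by Guo and Huang (1989). The boundedness of weighted least squares is due to Bercu (1995) and Guo (1996), and the use of the trace decrements of $P_t$ to Guo and Chen (1991). Prefiltering by a guess of $C$ is a classical way to relax SPR [Ljung (1977)], and banks of controllers are familiar from supervisory control [Morse (1996)].

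## 4. Proofs of the upper bounds

All statements below hold almost surely. The letter $K$ denotes a finite random quantity, which may change from line to line but does not depend on time. Bounds involving $\log n$ or $\log\log n$ are meant for large $n$. We put $Z_n=1+\max_{t\le n}z_t^2$.

### 4.1. Preliminary results

**Lemma 1.** *Assume (M-2) and (N-1), and let $\varepsilon>0$.*

(i) *If $(g_t)$ is predictable, then $|\sum_{t\le n}g_tw_t|\le\varepsilon\sum_{t\le n}g_t^2+K$.*

(ii) *If $(h_t)$ is predictable with values in $[0,1]$, then $|\sum_{t\le n}h_t(w_t^2-\sigma^2)|\le\varepsilon\sum_{t\le n}h_t+K$. In particular, $\sum_{t\le n}w_t^2\sim\sigma^2n$.*

(iii) *We have $\max_{t\le n}w_t^2\le Kn^{2/\gamma+\varepsilon}$.*

(iv) *Uniformly in $l$, the sums $\sum_{t\le n}w_tw_{t-l}$, $l\ge1$, and $\sum_{t\le n}w_ty^*_{t-l}$, $l\in\mathbb Z$, are bounded in absolute value by $K(1+|l|)n^{1/2+\varepsilon}$.*

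Call a rational filter $T(L)$ *stable* if it has no pole in the closed unit disk, and let $\|T\|_\infty$ be its maximal modulus on the circle. By causality and Parseval's identity, for any sequence $(g_t)$,
$$\sum_{t\le n}(T(L)g_t)^2\le\|T\|_\infty^2\sum_{t\le n}g_t^2.\tag{4.1}$$
Under any controller,
$$y=y^*+z+w,\qquad e=z+w,\qquad u=B^{-1}\{A(y^*+z)+(A-C)w-\iota\}.\tag{4.2}$$
Since $B^{-1}$ is stable, it follows that
$$E_{n+1}\le K(n+R_n)\le KnZ_n.\tag{4.3}$$

We say that a sequence $(x_t)$ in a Hilbert space is *sub-linear* if
$$x_t=\sum_{l\ge0}\big(f_l^ww_{t-l}+f_l^*y^*_{t-l}+f_l^zz_{t-l}\big)+o_t,\tag{4.4}$$
where $\sum_t|o_t|^2<\infty$ and the deterministic coefficients decay faster than any power of $l$. Its *noise part* is $x_t^w=\sum_lf_l^ww_{t-l}$. Clearly,
$$|x_t-x_t^w|^2\le KZ_t,\qquad|x_t^w|^2\le Kt.\tag{4.5}$$
The following lemma makes Remark 1 precise.

**Lemma 2.** *There is $\kappa>0$, depending only on $\gamma$, such that every sub-linear sequence satisfies, simultaneously for all $t$ and all vectors $a$,*
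$$(a'x_t^w)^2\le Kt^{-\kappa}\Big\{\sum_{s<t}(a'x_s)^2+(1+R_{t-1})|a|^2\Big\}.$$

Lemmas 1 and 2 are proved in the Appendix.

**Lemma 3.** *Run (2.3) with a sub-linear sequence of finitely supported regressors. Suppose that $P_1\preceq I$ is diagonal and positive, with finite trace. Put $\delta_t=\operatorname{tr}(P_t-P_{t+1})\ge0$ and $\pi_t=x_t^{w\prime}P_tx_t^w$.*

(i) *For a fixed $\vartheta$, let $W_t=(\widehat\vartheta_t-\vartheta)'P_t^{-1}(\widehat\vartheta_t-\vartheta)$, $g_t=(\widehat\vartheta_t-\vartheta)'x_t$ and $\xi_t=\zeta_t-\vartheta'x_t$. If $W_1<\infty$, then*
$$W_{t+1}=W_t+\omega_t\big\{(1-h_t)(2g_t\xi_t-g_t^2)+h_t\xi_t^2\big\}.$$

(ii) *We have $\sum_{t\le n}h_t\le\log\det(I+\sum_{t\le n}x_tx_t')$.*

(iii) *We have $\sum_t\delta_t<\infty$, and $v_t\le2\pi_t+K\delta_tZ_t/h_t$ whenever $h_t>0$.*

(iv) *We have $\pi_t\le Kt^{-\kappa}(1+R_{t-1})/\min_{s\le t}\omega_s$.*

*Proof.* Recall that $P_{t+1}^{-1}=P_t^{-1}+\omega_tx_tx_t'$, that $h_t=\omega_tx_t'P_{t+1}x_t$ and that
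$$\widehat\vartheta_{t+1}=\widehat\vartheta_t+\omega_tP_{t+1}x_t(\xi_t-g_t).$$
Hence $W_{t+1}-W_t=\omega_t\{g_t^2+2g_t(\xi_t-g_t)+h_t(\xi_t-g_t)^2\}$, which is (i).

Next, $h_t\le\log(1+\omega_tv_t)$. These logarithms add up to $\log\det(I+P_1\sum_{t\le n}\omega_tx_tx_t')$, which gives (ii).

The sum of the $\delta_t$ is at most $\operatorname{tr}P_1$, and (2.3) gives $|P_tx_t|^2=\delta_tv_t/h_t$. By the Cauchy–Schwarz inequality,
$$v_t=x_t'P_tx_t^w+x_t'P_t(x_t-x_t^w)\le(v_t\pi_t)^{1/2}+(\delta_tv_t/h_t)^{1/2}|x_t-x_t^w|.$$
Together with (4.5), this proves (iii).

Finally, apply Lemma 2 to $a=P_tx_t^w$. Its left-hand side is $\pi_t^2$, while
$$\Big(\min_{s\le t}\omega_s\Big)\Big\{|a|^2+\sum_{s<t}(a'x_s)^2\Big\}\le a'P_t^{-1}a=\pi_t .$$
This proves (iv). ∎

**Lemma 4.** *Let $x_t,\bar x_t\in\mathbb R^m$ satisfy $\sum_{t\le n}|x_t-T(L)M\bar x_t|^2\le K(1+R_n)$ for a fixed matrix $M$ and a stable scalar filter $T$. Then*
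$$\log\det\Big(I+\sum_{t\le n}x_tx_t'\Big)\le\log\det\Big(I+\sum_{t\le n}\bar x_t\bar x_t'\Big)+m\log(1+R_n)+K.$$

*Proof.* Let $\Gamma=\sum_{t\le n}\bar x_t\bar x_t'$. Applying (4.1) to $a'M\bar x_t$ for every $a$ gives
$$I+\sum_{t\le n}x_tx_t'\preceq K(1+R_n)(I+M\Gamma M').$$
Moreover $\det(I+M\Gamma M')=\det(I+\Gamma^{1/2}M'M\Gamma^{1/2})\le K\det(I+\Gamma)$. ∎

### 4.2. Proof of Theorem 2.1

In this subsection, $h_t,\delta_t,\pi_t$ and $W_t$ refer to the pilot, and $\Pi_n=\max_{t\le n}\pi_t$.

*Step 1: accuracy of the pilot.* Let $X_t^\infty$ be defined as $X_t(u_t)$, but with all lags $l\ge1$. Dividing (2.1) by $C$ gives
$$y_t=\Theta'X_t^\infty+w_t+C(L)^{-1}\iota_t .$$
The first coordinate of $\Theta$ is $b_0$. The others are the Taylor coefficients of $1-A/C$ and $B/C$ multiplied by $\mathrm e^{\sqrt l}$. They decay geometrically by (M-1), so $W_1=\Theta'P_1^{-1}\Theta<\infty$. Also,
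$$|X_t^\infty-X_t(u_t)|^2\le\mathrm e^{-2\sqrt{\ell_t}}E_t\le t^{-3}.$$
By (4.2), the sequence $X_t(u_t)$ is therefore sub-linear. Moreover,
$$y_t=\Theta'X_t(u_t)+\nu_t+w_t,$$
where $\nu_t$ is predictable, square summable and does not depend on $u_t$.

Lemma 3(i), with $\xi_t=\nu_t+w_t$ and $2g_t\nu_t-g_t^2\le\nu_t^2$, yields
$$\mathbb E[W_{t+1}|\mathcal F_{t-1}]\le W_t+\nu_t^2+\sigma^2\omega_th_t .$$
Distinct fallback steps have distinct values of $k_t$, so
$$\sum_t\omega_th_t\le\sum_{k\ge2}k^{-2}+4\sum_t\frac{h_t}{(1+H_t)^2}\le5.$$
A nonnegative adapted sequence converges a.s. if its conditional increments are bounded above by the terms of an a.s. convergent nonnegative predictable series [Robbins and Siegmund (1971)]. Hence $W_t\le K$.

The vector $\bar\Theta_t-\widehat\Theta_t$ has $P_t^{-1}$-norm at most $1$. Since $b_0(\bar u_t-u_t^*)=(\Theta-\bar\Theta_t)'X_t(\bar u_t)+\nu_t$, we obtain
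$$(\bar u_t-u_t^*)^2\le K(1+\bar v_t).\tag{4.6}$$

*Step 2: test and aggregation steps.* At these steps, (4.6) gives $|\bar u_t-u_t^*|\le Kk_t$, and so
$$z_t^2\le Kk_t^{8/3}.\tag{4.7}$$
At the test step of epoch $k$, we have $e_t=b_0k^{4/3}+O(k)+w_t$. The time of this step is predictable, so the probability that it exists and that $|w_t|>k$ is at most $\sigma^2/k^2$. At an aggregation step, $|z_t|\le Kk\log k$. By the Borel–Cantelli lemma, all aggregation steps of all sufficiently late epochs satisfy
$$s_k=\operatorname{sign}(b_0),\qquad|u_t^*-\bar u_t|\le k\log k,\qquad z_t^2+\sigma^2\le k^3/2.\tag{4.8}$$

*Step 3: the exponential weights.* Fix $i$ and $k\ge i$. Let $\mathcal T_k$ be the predictable set of aggregation steps of epoch $k$ at which $z_t^2+\sigma^2\le k^3/2$. For $t\in\mathcal T_k$, put
$$G_{j,t}=k^{-4}s_ke_t\Delta_{j,t},\qquad\bar G_{j,t}=k^{-4}s_kz_t\Delta_{j,t},\qquad Q_{j,t}=k^{-5}\Delta_{j,t}^2 .$$
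Given $\mathcal F_{t-1}$, the variable $G_{j,t}$ has mean $\bar G_{j,t}$ and second moment at most $Q_{j,t}/2\le2k^{-3}\log^2k\le1/4$. In particular $|\bar G_{j,t}|\le1/2$. Since $\mathrm e^{\chi(x)}\le1+x+x^2$ for all real $x$,
$$\mathbb E[\mathrm e^{-\chi(G_{j,t})}|\mathcal F_{t-1}]\le1-\bar G_{j,t}+\tfrac12Q_{j,t}\le(1-\bar G_{j,t})\,\mathrm e^{Q_{j,t}},$$
$$\mathbb E[\mathrm e^{\chi(G_{j,t})}|\mathcal F_{t-1}]\le\mathrm e^{\bar G_{j,t}+Q_{j,t}} .$$
Let $S_t=\sum_j\alpha_j\exp\{-\chi(G_{j,t})-Q_{j,t}\}$ be the normalizing constant at time $t$. As $\sum_j\alpha_j\Delta_{j,t}=0$, the first inequality gives $\mathbb E[S_t|\mathcal F_{t-1}]\le1$. Thus the two products
$$\prod S_t\qquad\text{and}\qquad\prod\exp\{\chi(G_{i,t})-\bar G_{i,t}-Q_{i,t}\},$$
taken over $t\in\mathcal T_k$ with $t\le n$, are nonnegative supermartingales in $n$ starting at $1$. By the maximal inequality, each of them ever exceeds $k^2$ with probability at most $k^{-2}$. So neither does for large $k$.

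Take $k\ge4/|b_0|$ large enough for this and for (4.8). Then $\mathcal T_k$ contains all aggregation steps of the epoch. The weight $\alpha_i$ starts at $1/k$ and stays at most $1$. With sums over $t\in\mathcal T_k$, $t\le n$, this gives
$$0\ge-\log k-\sum\{\chi(G_{i,t})+Q_{i,t}+\log S_t\}\ge-5\log k-\sum\{\bar G_{i,t}+2Q_{i,t}\}.$$
Let $\check d_t=b_0(\check u_t^{(i)}-u_t^*)=z_t+b_0\Delta_{i,t}$. Since $s_k=\operatorname{sign}(b_0)$ and $|b_0|\ge4/k$,
$$z_t^2-\check d_t^{\,2}=-2b_0z_t\Delta_{i,t}-b_0^2\Delta_{i,t}^2\le-2|b_0|k^4(\bar G_{i,t}+2Q_{i,t}).$$
Therefore $\sum(z_t^2-\check d_t^{\,2})\le10|b_0|k^4\log k$.

By (4.8), the projection interval contains $u_t^*$, so
$$|\check d_t|\le\min\big(|d_t^{(i)}|,\ 2|b_0|k\log k\big).$$
We now add over the epochs. The early ones contribute a finite amount, and each epoch has at most one test step and one fallback step. Hence, for every set $J$,
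$$R_n\le D_n+K\big(k_n^6+k_n^3J_n+k_nZ_n\big).\tag{4.9}$$

*Step 4: proof of* (i). At a fallback step, the regressor is $X_t(\bar u_t)$ and $\omega_t\bar v_t>1$, so $h_t\ge1/2$. Lemma 3(iii) and (4.6) then give
$$k_t^2<\bar v_t\le2\pi_t+K\delta_tZ_t,\qquad z_t^2\le K(1+\pi_t+\delta_tZ_t).\tag{4.10}$$
Since $\delta_t\to0$, the term $K\delta_tZ_t$ is eventually at most $Z_t/2$. Combining this with (4.7) and taking the maximum over $t\le n$, we get
$$Z_n\le K\big(k_n^{8/3}+\Pi_n\big).\tag{4.11}$$

Up to time $n$, the regressors have at most $2\ell_n+1$ nonzero coordinates, and $\sum_{t\le n}|X_t(u_t)|^2\le KE_{n+1}$. Lemma 3(ii) gives $H_n\le K\log^3E_{n+1}$. There are at most $2H_n$ fallback steps, so $k_n\le K\log^3E_{n+1}$ too.

By (4.5), $\Pi_n\le Kn$. Using (4.3) in (4.11), we obtain $Z_n\le K\{n+\log^8(nZ_n)\}$, and thus $Z_n=O(n)$. This is (i). It also shows that
$$k_n+H_n\le K\log^3n,\qquad 1/\min_{t\le n}\omega_t\le K\log^6n.\tag{4.12}$$

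*Step 5: proof of* (ii). Under the hypotheses of (ii), the bounds (4.9), (4.11) and (4.12) imply
$$R_n\le K(1+\Pi_n)\log^{18}n.$$
Lemma 3(iv) then gives $\pi_t\le Kt^{-\kappa}(1+\Pi_{t-1})\log^{24}t$. Eventually $\pi_t\le(1+\Pi_{t-1})/2$, so $\Pi_n$ is bounded, and consequently $\pi_t\to0$.

Now (4.11) reads $Z_n\le Kk_n^{8/3}$. By the first part of (4.10), all fallback steps $t\le n$, apart from a bounded number, satisfy $\delta_t\ge k_n^{-2/3}/K$. Since $\sum_t\delta_t<\infty$, there are at most $Kk_n^{2/3}$ of them. Thus
$$k_n\le\lceil\log\log(n+15)\rceil+Kk_n^{2/3},$$
which forces $k_n=O(\log\log n)$. The bound on $z_n^2$ follows, and (4.9) becomes (2.5). ∎

### 4.3. Proof of Theorem 3.2

Fix a small $\varepsilon\in(0,1/4]$. The bank contains a candidate $i$ with the true orders such that
$$\|1-C/F\|_\infty\le\varepsilon,\qquad|\rho-1|\le\varepsilon,\qquad\text{where }\rho=b_0/\beta.$$
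From now on, $x_t,g_t,\xi_t,h_t,\delta_t$ and $\pi_t$ refer to this candidate. Its regressors are sub-linear by (4.2). Indeed, the late start only adds $F^{-1}$ applied to a finitely supported sequence. Put
$$\lambda_n=\log\det\Big(I+\sum_{t\le n}x_tx_t'\Big),\qquad J=\{t:h_t>\varepsilon\}.$$

*Step 1: the determinant.* Since $y_t^*=\theta'\varphi_t^\circ$, the value of $\psi_t$ in the ideal loop is $M\varphi_t^\circ$ for a fixed matrix $M$. By (4.1) and (4.2), Lemma 4 applies with $T=1/F$ and gives
$$\lambda_n\le\Lambda_n+m\log(1+R_n)+K.\tag{4.13}$$
By Theorem 2.1(i) and Proposition 1, $\lambda_n=O(\log n)$. Lemma 3(ii) then yields $J_n\le\lambda_n/\varepsilon=O(\log n)$.

*Step 2: the loss of the candidate.* Equation (3.1) can be written as
$$C(L)z_t=b_0(u_t-\vartheta'\psi_t)+\iota_t$$
for a fixed $\vartheta\in\mathbb R^m$. Hence the predictable sequence $\mu_t=z_t-b_0(\widetilde u_t-\vartheta'x_t)$ differs from $(1-C/F)z_t$ by a square summable sequence. By (4.1),
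$$\sum_{t\le n}\mu_t^2\le2\varepsilon^2R_n+K.$$
For $t\ge t_i$, we have $\widehat u_t^{(i)}-u_t=\widehat\vartheta_t'x_t-\widetilde u_t$. It follows that
$$d_t^{(i)}=\mu_t+b_0g_t,\qquad b_0\xi_t=\eta_t-\rho w_t,\qquad\text{where }\eta_t=(1-\rho)z_t-\mu_t .$$
Note that $\sum_{t\le n}\eta_t^2\le6\varepsilon^2R_n+K$.

Let $U_n=b_0^2\sum_{t\le n}(1-h_t)g_t^2$. Summing Lemma 3(i) and using $W_{n+1}\ge0$ gives
$$U_n\le K+2\sum_{t\le n}(1-h_t)b_0g_t(\eta_t-\rho w_t)+\sum_{t\le n}h_t(\eta_t-\rho w_t)^2 .$$
By Young's inequality and Lemma 1(i), the middle term is at most
$$2\varepsilon U_n+\varepsilon^{-1}\sum_{t\le n}\eta_t^2+K.$$
By Lemmas 1(ii) and 3(ii), the last term is at most
$$(1+\varepsilon)^4\sigma^2\lambda_n+2\varepsilon^{-1}\sum_{t\le n}\eta_t^2+K.$$
Therefore
$$(1-2\varepsilon)U_n\le(1+\varepsilon)^4\sigma^2\lambda_n+18\varepsilon R_n+K.$$
For $t\notin J$ we have $1-h_t\ge1-\varepsilon$. Also $(d_t^{(i)})^2\le(1+\varepsilon)b_0^2g_t^2+2\varepsilon^{-1}\mu_t^2$ for $t\ge t_i$. Thus, for an absolute constant $c$,
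$$D_n\le(1+c\varepsilon)\sigma^2\lambda_n+c\varepsilon R_n+K.\tag{4.14}$$

*Step 3: conclusion.* Suppose that $c\varepsilon\le1/2$. Then Theorem 2.1(ii) applies. It gives $k_n=O(\log\log n)$ and $Z_n=O((\log\log n)^{8/3})$, and (2.5) gives the preliminary bound $R_n=O(\log^2n)$.

Lemma 3(iv) now shows that $\pi_t\to0$. For large $t\in J$, Lemma 3(iii) yields
$$\varepsilon<h_t\le v_t\le\varepsilon/2+K\delta_tZ_t/\varepsilon .$$
Since $\sum_t\delta_t<\infty$, we deduce that $J_n\le KZ_n$. Inserting this, (4.13) and (4.14) in (2.5), we obtain
$$(1-c\varepsilon)R_n\le(1+c\varepsilon)\sigma^2\Lambda_n+O\big((\log\log n)^9\big).$$
Divide by $\Lambda_n\ge\log n-O(1)$, let $n\to\infty$, and then let $\varepsilon\to0$ along a sequence. The bound on $\sum(y_t^2+u_t^2)$ follows from (4.3). ∎

## 5. Proof of the lower bound

Let $\mathbb P_\theta$ be the law of $(y_t)$ under the given controller. Let $\mathbb Q$ be the law under which the $e_t=y_t-y_t^*$ are i.i.d. $\mathcal N(0,\sigma^2)$. The regressor $\varphi_t$ is a function of $y_1,\dots,y_{t-1}$ which does not involve $\theta$. Following (3.1), define on the path space
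$$z_t(\theta)=C(L)^{-1}(\theta'\varphi_t-y_t^*),\qquad R_n(\theta)=\sum_{t\le n}z_t(\theta)^2 .$$
Under $\mathbb P_\theta$ we have $e_t=z_t(\theta)+w_t$. By Lemma 1(i), for any $\varepsilon\in(0,1/2)$, the likelihood ratio $\mathcal L_n(\theta)$ of $\mathbb P_\theta$ with respect to $\mathbb Q$ satisfies, $\mathbb P_\theta$-a.s.,
$$2\sigma^2\log\mathcal L_n(\theta)=R_n+2\sum_{t\le n}z_tw_t\le(1+\varepsilon)R_n+K.\tag{5.1}$$

Let $V_n=I+\sum_{t\le n}\varphi_t\varphi_t'$, and consider the stopping times $\tau_j=\inf\{n:\log\det V_n\ge j\}$. Let $\mathcal K$ be a compact set of parameters satisfying (M-1), and define
$$\mathcal A_j(\theta)=\big\{\tau_j<\infty,\ R_{\tau_j}(\theta)\le\sigma^2j,\ \log\mathcal L_{\tau_j}(\theta)\le(1-\varepsilon)j/2\big\}.$$
By a change of measure at time $\tau_j$,
$$\mathbb P_\theta(\mathcal A_j(\theta))\le\mathrm e^{(1-\varepsilon)j/2}\,\mathbb Q(\mathcal A_j(\theta)).\tag{5.2}$$

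We next show that a given path lies in $\mathcal A_j(\theta)$ only for a small set of parameters. Under (M-1), $\|C\|_\infty\le2^r$. By (4.1), on $\mathcal A_j(\theta)$,
$$\sum_{t\le\tau_j}(\theta'\varphi_t-y_t^*)^2\le4^r\sigma^2j.$$
If the path lies in both $\mathcal A_j(\theta_1)$ and $\mathcal A_j(\theta_2)$, with $\theta_1,\theta_2\in\mathcal K$, then
$$(\theta_1-\theta_2)'V_{\tau_j}(\theta_1-\theta_2)\le\operatorname{diam}(\mathcal K)^2+4^{r+1}\sigma^2j.$$
Since $\det V_{\tau_j}\ge\mathrm e^j$, these parameters lie in an ellipsoid of volume at most $K_0j^{m/2}\mathrm e^{-j/2}$, with $K_0$ deterministic. Fubini's theorem and (5.2) give
$$\int_{\mathcal K}\sum_{j\ge1}\mathbb P_\theta(\mathcal A_j(\theta))\,\mathrm d\theta\le K_0\sum_{j\ge1}j^{m/2}\mathrm e^{-\varepsilon j/2}<\infty .$$

Thus, for almost every $\theta\in\mathcal K$, $\mathbb P_\theta$-a.s. only finitely many $\mathcal A_j(\theta)$ occur. In view of (5.1), $R_{\tau_j}\ge(1-2\varepsilon)\sigma^2j-K$ whenever $\tau_j<\infty$. Taking $j=\lfloor\log\det V_n\rfloor$ and using that $R_n$ is nondecreasing, we get
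$$R_n\ge(1-2\varepsilon)\sigma^2\log\det V_n-K.$$
By (4.2), the coordinates of $\varphi_t-\varphi_t^\circ$ are stable filters of $z$. Lemma 4 therefore gives
$$\Lambda_n\le\log\det V_n+m\log(1+R_n)+K.$$
Hence $(1+\varepsilon)R_n\ge(1-2\varepsilon)\sigma^2\Lambda_n-K$. Since $\Lambda_n\to\infty$, Theorem 3.1 follows by letting $\varepsilon\to0$ along a sequence and exhausting the open set defined by (M-1) with countably many compact sets. ∎

## Appendix: Postponed proofs

### A.1. Proof of Lemma 1

We use the theorem of Chow (1965): for $a\in[1,2]$, a series of martingale differences $\sum_t N_t$ converges a.s. on the event $\{\sum_t\mathbb E[|N_t|^a|\mathcal F_{t-1}]<\infty\}$. Apply it to
$$\frac{g_tw_t}{1+\sum_{s\le t}g_s^2}\quad\text{with }a=2,\qquad\text{and to}\qquad\frac{h_t(w_t^2-\sigma^2)}{1+\sum_{s\le t}h_s}\quad\text{with }a=\min(\gamma/2,2).$$
The condition holds because $\sum_t\varrho_t(1+\sum_{s\le t}\varrho_s)^{-a}<\infty$ for any $\varrho_t\ge0$ and $a>1$. Kronecker's lemma, or Abel summation when the denominator stays bounded, gives (i) and (ii).

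By Markov's inequality, $\sum_t\mathbb P(w_t^2>t^{2/\gamma+\varepsilon}|\mathcal F_{t-1})<\infty$. The conditional Borel–Cantelli lemma gives (iii).

Each sum $N_n^{(l)}$ in (iv) is a martingale with $\mathbb E[(N_n^{(l)})^2]\le K_0n$, where $K_0$ is deterministic and does not depend on $l$. By Doob's inequality, the random variable
$$\sum_l\sum_{j\ge0}(1+|l|)^{-2}2^{-j(1+2\varepsilon)}\max_{n\le2^j}\big(N_n^{(l)}\big)^2$$
has finite expectation. It is therefore finite, which proves (iv). ∎

### A.2. Proof of Lemma 2

It suffices to consider large $t$. Choose $\varepsilon>0$ such that $\kappa=1-2/\gamma-7\varepsilon>0$, and denote by $\Sigma^2$ the expression in braces in the lemma.

Let $0\le l\le t^\varepsilon$. Take the inner product of (4.4) at time $s$ with $a$, multiply by $w_{s-l}$ and sum over $s<t$. This expresses $(a'f_l^w)\sum_{s<t}w_{s-l}^2$ through three groups of terms.

- The sum $\sum_{s<t}(a'x_s)w_{s-l}$ is at most $Kt^{1/2}\Sigma$ in absolute value, by the Cauchy–Schwarz inequality.
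- The terms in $z$ and $o$ contribute at most $Kt^{1/2}(1+R_{t-1})^{1/2}|a|$. Here we also use that convolution with the summable sequence $(f^z_j)$ is bounded on $\ell^2$.
- By Lemma 1(iv), the terms in $y^*$ and in $w_{s-j}$, $j\neq l$, contribute at most
$$K|a|\,t^{1/2+\varepsilon}\sum_j(1+j+l)\big(|f_j^w|+|f_j^*|\big)\le K|a|\,t^{1/2+2\varepsilon}.$$

By Lemma 1(ii), $\sum_{s<t}w_{s-l}^2\ge\sigma^2t/2$ for large $t$, uniformly in $l\le t^\varepsilon$. Hence $|a'f_l^w|\le Kt^{-1/2+2\varepsilon}\Sigma$ for these lags. For the remaining ones, rapid decay gives $\sum_{l>t^\varepsilon}|a'f_l^w|\le K|a|/t$. Using Lemma 1(iii), we conclude that
$$(a'x_t^w)^2\le\Big(\sum_l|a'f_l^w|\Big)^2\max_{s\le t}w_s^2\le Kt^{-1+6\varepsilon}\,t^{2/\gamma+\varepsilon}\,\Sigma^2=Kt^{-\kappa}\Sigma^2 .$$
None of the constants depends on $a$. ∎

### A.3. Proof of Proposition 1

Let $\Gamma_n=\sum_{t\le n}\varphi_t^\circ\varphi_t^{\circ\prime}$. By (4.1) and Lemma 1(ii), $\operatorname{tr}\Gamma_n=O(n)$, which gives the upper bound. Since $p+r\ge1$, one coordinate of $\varphi_t^\circ$ is $w_{t-1}$ or $-(y_{t-1}^*+w_{t-1})$. By Lemma 1(ii) and (iv), the corresponding diagonal entry of $\Gamma_n$ is at least $(\sigma^2+o(1))n$. This gives the lower bound.

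If $y^*=0$, then $\varphi_t^\circ=\sum_lf_lw_{t-l}$ with geometrically decaying $f_l$. By Lemma 1(ii) and (iv), $\Gamma_n/n\to\sigma^2\sum_lf_lf_l'$. Every $\varphi_t^\circ$ lies in the range of this limit, so $\Lambda_n=m_0\log n+O(1)$, where $m_0$ is its rank.

As $a$ ranges over $\mathbb R^m$, the filter $\sum_l(a'f_l)L^l$ ranges over all expressions
$$U+V(A-C)/B,$$
where $U$ and $V$ are polynomials with $U(0)=0$, $\deg U\le\max(p,r)$ and $\deg V\le q-1$. The rank $m_0$ is the dimension of this space of filters. The pairs $(U,V)$ form a space of dimension $\max(p,r)+q$, and the pair $(C-A,B)$ gives the zero filter. This proves the bound on $m_0$.

Under the last conditions of the proposition, a pair giving the zero filter must have $V$ divisible by $B$, hence proportional to $B$. The kernel then has dimension one, and equality holds. ∎
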